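# The Sum over All Saddle Points in Three-Dimensional Euclidean Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the one-loop partition function of three-dimensional gravity over all closed orientable saddle points, for both signs of the cosmological constant. For $\Lambda>0$, the sum over manifolds with $|\pi_1|\le N$ grows as an explicit multiple of $N^{3/2}$. Lens spaces, which had been expected to dominate, contribute only $O(N)$. For $\Lambda<0$, we find the exact leading divergence below any volume bound, and prove that zeta function regularization removes the divergences of arbitrarily many cusps simultaneously. The renormalized density of volumes is, however, a distribution of infinite order. As a result, the renormalized sum diverges for every value of Newton's constant when a generic smooth volume cutoff is removed.

---

Three-dimensional gravity allows the Euclidean sum over topologies to be examined term by term. Its saddle points are manifolds of constant curvature, and their one-loop determinants are Ray–Singer torsions. Carlip [1] used these facts to argue that the sum diverges for either sign of $\Lambda$. He studied one family in each case: lens spaces for $\Lambda>0$, and the Dehn fillings of a cusp for $\Lambda<0$. He left the sum over all saddle points open, suggesting that lens spaces dominate in the first case and fillings of manifolds with many cusps in the second.

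Both families have since been studied closely. Castro, Lashkari and Maloney [2] computed the lens space contributions to all loop orders, but treated the other quotients of $S^3$ only at tree level; see [3] for a recent derivation of the lens space amplitudes. For $\Lambda<0$, Maloney and Witten [4] defined the sum over fillings of a boundary torus by analytic continuation. Stanford and Yan [5] interpreted this as the addition of a cusp counterterm, a proposal extended in [6]. Following Collier, Eberhardt and Zhang [7], they argued from locality of the path integral that every accumulation point of volumes can be treated in the same way, one cusp at a time. They did not examine the sum over volumes that remains.

In this paper we treat the full set of saddle points at one loop. For $\Lambda>0$, we shall find that the expected dominance of lens spaces fails. The sum is controlled by manifolds with nonabelian fundamental groups, and its leading term is given by (2.8). For $\Lambda<0$, we confirm the dominance of many cusps, with the exact coefficient (3.9), and show that the sum grows factorially even when all short geodesics are forbidden. We then prove that the Maloney–Witten prescription gives a finite answer below every volume bound, taking account of the fact that filling one cusp deforms all the others. Finally, we show that this renormalized sum diverges when the volume bound is removed, although its terms are no longer positive.

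## 1. The One-Loop Weights

All manifolds will be connected and orientable, and each diffeomorphism type will be counted once. Set $g=G|\Lambda|^{1/2}$ and $\kappa=1/4\pi g$. Scale a saddle point $M=\widetilde M/\Gamma$ to curvature $\pm1$. Its one-loop contribution is [1]

$$
Z_M=\frac{D_M}{|\pi_0\,\mathrm{Isom}\,M|}\,e^{\,\mathrm{sign}(\Lambda)\,\kappa\,\mathrm{Vol}(M)},\qquad
D_M=\frac{(g|\Gamma|)^{h/2}}{\mathrm{Vol}(Z(\Gamma))}\;T(M;\mathfrak g)^{1/2}. \tag{1.1}
$$

Here $\mathfrak g$ is $so(4)$ or $sl(2,\mathbb C)$, regarded as a real representation of $\Gamma$, and $Z(\Gamma)$ is the centralizer of $\Gamma$, of dimension $h$. For $\Lambda<0$ we have $h=0$, and we normalize $D_M=T^{1/2}$. The symmetry factor is the mapping class group factor of [1]. It is eventually omitted there, but we retain it.

For a self-dual real representation $W$, the torsion is

$$
T(M;W)=(\det{}'\Delta_0)^{3/2}(\det{}'\Delta_1)^{-1/2}, \tag{1.2}
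$$

where $\Delta_k$ is the Laplacian on $W$-valued $k$-forms. By its definition, $T$ is multiplicative under direct sums, and $T(M;\mathrm{Ind}\,W)=T(M';W)$ for a representation induced from a finite cover $M'$.

We shall also use the Cheeger–Müller theorem [8], which identifies $T$ with Reidemeister torsion for unimodular $W$. In particular, when all the cohomology involved vanishes, $T$ is multiplicative under gluing along tori. A piece $\Sigma\times S^1$ with holonomy $A$ around the circle contributes

$$
|\det(1-A)|^{e(\Sigma)}, \tag{1.3}
$$

where $e(\Sigma)$ is the Euler characteristic. For the trivial representation on a rational homology sphere, the same theorem gives

$$
T(M;\mathbb R)=\mathrm{Vol}(M)/|H_1(M;\mathbb Z)|. \tag{1.4}
$$

Equation (1.1) is our only physical input. Implied constants below may depend on $g$.

## 2. Positive Cosmological Constant

The saddle points are now the manifolds $S^3/\Gamma$, of volume $2\pi^2/|\Gamma|$. We wish to evaluate

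$$
Z_+(N)=\sum_{|\Gamma|\le N}Z_M .
$$

Consider first a lens space with $|\Gamma|=p$. The representation $so(4)$ splits into $h\ge2$ trivial summands and $(6-h)/2$ planes on which $\Gamma$ acts by nontrivial rotations. Each trivial summand has torsion $2\pi^2/p^2$ by (1.4). A lens space is a union of two solid tori, so each plane has torsion at most $16$ by (1.3). Hence

$$
D_M=O(p^{-h/2})=O(1/p). \tag{2.1}
$$

This power of $p$ agrees with [2]. The weight of order $p$ in [1] arises from omitting the torsion of the two trivial summands. There are at most $p$ lens spaces of order $p$, so together they contribute $O(N)$ to $Z_+(N)$.

For the remaining manifolds, identify $S^3$ with the unit quaternions, and let $\pm(l,r)\in SO(4)$ act by $x\mapsto lxr^{-1}$. Every noncyclic $\Gamma$ is conjugate in $O(4)$ to a group whose elements all have $l\in U(1)$ [9]. It then preserves the Hopf fibration and acts on the base $S^2$ through a dihedral or polyhedral group $\bar\Gamma$ of order $d$. The kernel of this action is generated by $c_0=(e^{i\pi/m},1)$ for some $m\ge1$, so $|\Gamma|=2md$.

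The quotient is a Seifert manifold with three exceptional fibers, of orders $a_1,a_2,a_3$, and with $|H_1|=\delta m$. There is exactly one manifold for each base and each admissible $m$ in the following table [9,10]. The last column gives $\sigma=|\pi_0\,\mathrm{Isom}\,M|$ for $m>1$ [10].

| type | $(a_1,a_2,a_3)$ | $d$ | $\delta$ | admissible $m$ | $\sigma$ |
|---|---|---|---|---|---|
| prism, $n\ge2$ | $(2,2,n)$ | $2n$ | 4 | $(m,n)=1$ | 12 if $n=2$, otherwise 4 |
| tetrahedral | $(2,3,3)$ | 12 | 3 | $(m,2)=1$ | 2 if 3 divides $m$, otherwise 4 |
| octahedral | $(2,3,4)$ | 24 | 2 | $(m,6)=1$ | 2 |
| icosahedral | $(2,3,5)$ | 60 | 1 | $(m,30)=1$ | 2 |

The $j$th exceptional fiber has length $\pi/ma_j$. It is therefore represented by an element $c_j$ conjugate to $(e^{i\alpha_j},e^{i\beta_j})$, with

$$
\beta_j=\frac{\pi r_j}{a_j},\qquad \alpha_j=\beta_j+\frac{\pi}{ma_j},\qquad (r_j,a_j)=1. \tag{2.2}
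$$

For $a_j\le4$ this already fixes $\sin^2\beta_j$. For the other cases, consider the character $\chi(l,r)=l^2$. Its $m$th power descends to $\bar\Gamma$, and

$$
\chi^m(c_j)=e^{2\pi i(mr_j+1)/a_j}.
$$

The icosahedral group is perfect, so there $\chi^m=1$. In the dihedral case $\chi^m(c_1)=\chi^m(c_2)=(-1)^{m+1}$, and a rotation of order $n$ is a product of half-turns from these two classes. In both cases $\chi^m(c_3)=1$, that is,

$$
mr_3\equiv-1 \pmod{a_3}. \tag{2.3}
$$

We next need the centralizer. No element $(l,r)$ of $\Gamma$ is conjugate in $SU(2)\times SU(2)$ to $(-l,-r)$, since $l$ and $r$ would then both be imaginary and the element would have a fixed point. The centralizer can thus be computed in each $SU(2)$ separately. For $m>1$ it is the Hopf circle, whose Haar volume we call $v_1$. For $m=1$, the group $\Gamma$ acts by right multiplication alone, and the centralizer is $SU(2)$.

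To compute the torsion, write $so(4)=\mathbb R\oplus\mathbb C_\chi\oplus\mathbf 3$, where $\mathbf 3$ is the rotation representation of $\bar\Gamma$. The manifold is a union of three solid tori and the product of a pair of pants with $S^1$. For $m>1$, equations (1.3) and (1.4) give

$$
T(M;\mathbb R)=\frac{2\pi^2}{|\Gamma|\,\delta m},\qquad
T(M;\mathbb C_\chi)=\frac{\prod_{j=1}^3|1-\chi(c_j)|^2}{|1-\chi(c_0)|^2}=\frac{16\prod_j\sin^2\alpha_j}{\sin^2(\pi/m)}. \tag{2.4}
$$

All the pieces are acyclic for $\mathbb C_\chi$, because $c_j^{a_j}=c_0$ and $\chi(c_0)\ne1$.

The last summand can be handled by reduction to cyclic subgroups, a familiar method for space forms (see, for instance, [11]). Let $W_j$ be the tangent line of $S^2=\mathbb{CP}^1$ at a pole of the $j$th class, viewed as a representation of the stabilizer of that pole. Then

$$
(\mathbf 3\otimes\mathbb C)\oplus\mathbb C[\bar\Gamma]\;\cong\;\mathbb C\oplus\bigoplus_{j=1}^3\mathrm{Ind}\,W_j .
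$$

Indeed, there are $d+2$ poles, so both sides have dimension $d+3$. A nontrivial rotation through $\vartheta$ fixes two poles, and so has trace $1+2\cos\vartheta$ on both sides.

The regular representation is induced from the lens space $S^3/\langle c_0\rangle$, whose untwisted torsion is $2\pi^2/4m^2$. The representation $W_j$ lives on the lens space $S^3/\langle c_j\rangle$. By (1.3) its torsion is $16\sin^2\beta_j\sin^2\beta_{j'}$, where $j'$ is the class of the antipodal pole. The map $j\mapsto j'$ is a permutation. Taking torsions of both sides as real representations, and then a square root, we find

$$
T(M;\mathbf 3)=\frac{T(M;\mathbb R)}{2\pi^2/4m^2}\prod_j4\sin^2\beta_j=\frac{128}{\delta d}\prod_j\sin^2\beta_j . \tag{2.5}
$$

As a check, $\delta d=2a_1a_2a_3$, so this has the form found by Freed for Brieskorn spheres [12].

Combining (2.4) and (2.5), we obtain the prefactor of every noncyclic saddle point with $m>1$:

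$$
D_M=\frac{64\pi g^{1/2}}{v_1\,\delta\,(md)^{1/2}}\;\frac{\prod_j|\sin\alpha_j\sin\beta_j|}{\sin(\pi/m)} . \tag{2.6}
$$

For $m=1$ there are three trivial summands, and (1.4) and (2.5) give $D_M=O(d^{-1/2})$. These manifolds contribute only $O(N^{1/2})$.

The small denominator in (2.6) makes the weights grow with $m$. Set $f(m)=\sigma^{-1}\prod_j\sin^2\beta_j$ for admissible $m$, with $\sigma$ as in the table, and $f(m)=0$ otherwise. Since $e^{\kappa\mathrm{Vol}(M)}=1+O(1/md)$, we have, uniformly in the base,

$$
Z_M=\frac{64g^{1/2}}{v_1\delta}\Big(\frac md\Big)^{1/2}f(m)+O\big((md)^{-1/2}\big). \tag{2.7}
$$

The error terms sum to $O(N^{1/2}\log N)$.

By (2.3), $f$ is a bounded periodic function with period at most $d$. If $\bar f$ is its mean, partial summation gives

$$
\sum_{m\le X}m^{1/2}f(m)=\tfrac23\bar fX^{3/2}+O\big(X^{1/2}\min(d,X)\big).
$$

We apply this with $X=N/2d$. After multiplication by $d^{-1/2}$, the errors add up to

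$$
O\Big(\sum_{d\le\sqrt N}N^{1/2}+\sum_{d>\sqrt N}N^{3/2}d^{-2}\Big)=O(N).
$$

Each base contributes a main term $(2g)^{1/2}BN^{3/2}/3v_1$, where $B=32\bar f/\delta d^2$.

For the prism manifolds, Ramanujan's sum gives

$$
\sum_{r\bmod n,\ (r,n)=1}\sin^2\frac{\pi r}{n}=\frac{\phi(n)-\mu(n)}2,
\qquad\text{so}\qquad B=\frac{\phi(n)-\mu(n)}{\sigma n^3},
$$

where $\phi$ and $\mu$ are the Euler and Möbius functions. The sum of these values over $n\ge2$ is $(\zeta(2)-1)/4\zeta(3)-1/24$. For the three polyhedral types, $\bar f=3/32,\ 1/16,\ 1/16$, and $B=1/144,\ 1/576,\ 1/1800$. Adding all the contributions, we conclude that *the sum over all elliptic three-manifolds is*

$$
Z_+(N)=\frac{(2g)^{1/2}}{3v_1}\left(\frac{\zeta(2)-1}{4\zeta(3)}-\frac{467}{14400}\right)N^{3/2}+O(N). \tag{2.8}
$$

The number in parentheses is about $0.1017$. Lens spaces make up a fraction $O(N^{-1/2})$ of the total, while the share of prism manifolds tends to about 91%. The dominant geometries have a fixed base and very short fibers, so they are close to two-dimensional orbifolds with three cone points.

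This reversal survives the other natural normalization of the zero modes. Dividing by the volume of $Z(\Gamma)/(Z(\Gamma)\cap\Gamma)$ instead of $Z(\Gamma)$ multiplies the lens space weights by $p$ and the weights (2.6) by $2m$. The lens spaces then give $O(N^2)$, and any one noncyclic base gives a term of order $N^{5/2}$.

## 3. Negative Cosmological Constant

Infinitely many hyperbolic manifolds can lie below a given volume, so we need two cutoffs. Let $\mathrm{sys}(M)$ be the length of the shortest closed geodesic, and consider the finite sum over closed manifolds

$$
Z_-(V,\epsilon)=\sum_{\mathrm{Vol}(M)\le V,\ \mathrm{sys}(M)\ge\epsilon}Z_M .
$$

We begin by recalling the results on Dehn filling that we need. Let $Y$ be a complete hyperbolic manifold of finite volume with $\nu$ cusps. Its deformations are parametrized by the logarithmic holonomies $u_j$ of the meridians. The longitudes have logarithmic holonomies $u_j\tau_j(w)$, where $\tau_j$ is holomorphic in $w=(u_1^2,\dots,u_\nu^2)$ near zero and takes values in the upper half plane [13,14].

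Identify a slope $\pm(p,q)$ with the class $\gamma$ of matrices in $PSL(2,\mathbb Z)$ with bottom row $(q,p)$. The filling $Y_\gamma$ along long slopes $\gamma=(\gamma_1,\dots,\gamma_\nu)$ is determined by

$$
u_j\,(p_j+q_j\tau_j(w))=2\pi i .
$$

Its $j$th core geodesic has complex length $-2\pi i\,\gamma_j\tau_j(w)$, and hence real length $\ell_j=2\pi\,\mathrm{Im}\,\gamma_j\tau_j(w)$. Neumann and Zagier [14] show that

$$
\mathrm{Vol}(Y_\gamma)=\mathrm{Vol}(Y)-\frac\pi2\sum_j\ell_j+\mathrm{Im}\,\Phi(w), \tag{3.1}
$$

where $\Phi$ is holomorphic and $O(|w|^2)$. Porti's surgery and change-of-curves formulas [15] give

$$
D_{Y_\gamma}=\frac{\prod_j|2\sin(\pi\,\gamma_j\tau_j(w))|^2}{|\mathcal T(w)|\;\big|\det\big(\partial[u_j(p_j+q_j\tau_j)]/\partial u_{j'}\big)\big|}. \tag{3.2}
$$

Here $\mathcal T$, the adjoint torsion of $Y$ relative to the meridians, is holomorphic and nonzero near $w=0$.

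These formulas couple all the cusps through $w$. To control the coupling, set

$$
y_j=\mathrm{Im}\,\tau_j(0),\qquad z_j=p_j+q_j\tau_j(0),\qquad x_j=y_j/|z_j|^2,\qquad \omega_j=\bar z_j/z_j ,
$$

with $x_j=0$ for an unfilled cusp. Since $q_j/z_j=(1-\omega_j)/2iy_j$, the filling equations become

$$
w_j=-\frac{4\pi^2x_j\omega_j}{y_jb_j^2},\qquad b_j=1+\frac{1-\omega_j}{2iy_j}\big(\tau_j(w)-\tau_j(0)\big). \tag{3.3}
$$

We now let $(x,\omega)$ range continuously over $[0,x_0]^\nu\times(S^1)^\nu$, with $x_0$ small. Call a function on this set *regular* if it is smooth and, for each $j$, is independent of $\omega_j$ where $x_j=0$.

By the implicit function theorem, (3.3) has a unique small solution $w(x,\omega)$, and uniqueness shows that it is regular. So are $\ell_j=2\pi x_j\,\mathrm{Im}\,\tau_j(w)/y_j|b_j|^2$ and the volume (3.1). Writing $|x|=\sum x_j$, we have

$$
\ell_j=2\pi x_j\big(1+O(|x|)\big),\qquad \mathrm{Vol}=\mathrm{Vol}(Y)-\pi^2|x|+O(|x|^2). \tag{3.4}
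$$

In the determinant of (3.2), divide row $j$ by $z_jb_j$, whose modulus is $(2\pi\,\mathrm{Im}\,\tau_j(w)/\ell_j)^{1/2}$. After conjugation by $\mathrm{diag}(u_j)$, the remaining matrix has entries

$$
\delta_{jj'}+\frac{2q_j}{z_jb_j}\,w_j\,\frac{\partial\tau_j}{\partial w_{j'}} .
$$

These are regular, and form the identity matrix at $x=0$. It follows that

$$
D_{Y_\gamma}=R(x,\omega)\prod_j\psi(\gamma_j\tau_j(w)),\qquad \psi(\tau)=(2\pi\,\mathrm{Im}\,\tau)^{1/2}\,|2\sin\pi\tau|^2, \tag{3.5}
$$

where $R$ is positive and regular. Its value at $x=0$ is

$$
D_Y\equiv|\mathcal T(0)|^{-1}\prod_j(2\pi y_j)^{-1/2}>0 .
$$

The factor $\ell_j^{1/2}$ in (3.5) is absent from [1], but is familiar from the solid torus [4].

We next divide the set of all manifolds into such families without double counting. By the Jørgensen–Thurston theory [13], the complete hyperbolic manifolds of volume at most $V$ form a compact Hausdorff space in the geometric topology. For small $x_0$, the sets consisting of $Y$ and its total or partial fillings with all $x_j\le x_0$ form a basis of compact open neighborhoods of $Y$. Filling strictly lowers the volume, and the set of all volumes is well ordered.

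In a compact open subset, only finitely many manifolds can have the maximal number of cusps, since an accumulation point would have more. Remove disjoint basic neighborhoods of these manifolds. What remains is compact and open, with fewer cusps, so we may repeat the process. We end with a finite partition into basic neighborhoods. Its centers $Y$ include every manifold with the maximal number of cusps and every manifold of volume exactly $V$. Some centers may be closed, with $\nu=0$.

At each step we take $x_0$ small enough that the cores are precisely the primitive closed geodesics of $Y_\gamma$ shorter than some constant depending on $Y$. An isometry $Y_\gamma\to Y_{\gamma'}$ must then preserve the cores. By Mostow rigidity, such isometries correspond bijectively to isometries of $Y$ taking $\gamma$ to $\gamma'$ (compare [16]). Counting orbits and stabilizers, we get

$$
\sum_{\mathrm{Vol}(M)\le V}\frac{F(M)}{|\mathrm{Isom}\,M|}=\sum_Y\frac1{|\mathrm{Isom}\,Y|}\sum_{\gamma\in S_1\times\dots\times S_\nu}F(Y_\gamma) \tag{3.6}
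$$

whenever either side converges absolutely. The sum over $Y$ is finite, and each $S_j$ contains all but finitely many slopes. Moreover, there is an $\ell_0(V)>0$ such that every primitive geodesic shorter than $\ell_0(V)$ is a core.

The last ingredient is the sum over a single cusp of fixed shape. Counting lattice points shows that $O(1/t)$ slopes have $x\ge t$. Thus $\sum x^a$ converges for $a>1$, and

$$
\sum_{x\ge t}x^{1/2}=O(t^{-1/2}),\qquad \sum_{x\le t}x^{3/2}=O(t^{1/2}). \tag{3.7}
$$

Let $\xi(\ell)$ be smooth and positive for $\ell>0$, with $\xi(\ell)=\ell$ near zero. For a cofinite set $S$ of slopes, define

$$
\psi_s(\tau)=\psi(\tau)\,\xi(2\pi\,\mathrm{Im}\,\tau)^s,\qquad \Psi_s(\tau)=\sum_{\gamma\in S}\psi_s(\gamma\tau).
$$

For $\tau$ in a compact set, the derivatives of $\gamma\tau$ and of $\log\mathrm{Im}\,\gamma\tau$ are bounded uniformly in $\gamma$. Hence $\psi_s(\gamma\tau)$ and each of its $\tau$ derivatives is $O(x^{1/2+\mathrm{Re}\,s})$.

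We have $|2\sin\pi\tau|^2=2-e^{2\pi i\tau}-e^{-2\pi i\bar\tau}$, up to $\mathrm{Im}\,\tau$ times a smooth periodic function. As in [4], it follows that

$$
\Psi_s(\tau)=(2\pi)^{s+1/2}\big[2E(\tau,s+\tfrac12)-P(\tau,s+\tfrac12)-P(-\bar\tau,s+\tfrac12)\big]+\text{remainder},
$$

where

$$
E(\tau,s)=\sum_\gamma(\mathrm{Im}\,\gamma\tau)^s,\qquad P(\tau,s)=\sum_\gamma(\mathrm{Im}\,\gamma\tau)^se^{2\pi i\gamma\tau}.
$$

The remainder is a series that converges, with all $\tau$ derivatives, for $\mathrm{Re}\,s>-\frac12$. At $s=0$ it does not involve $\xi$.

The series $E$ and $P$ continue meromorphically in $s$ as smooth functions of $\tau$ [17]. Their only singularity with $\mathrm{Re}\,s>\frac12$ is the simple pole of $E$ at $s=1$, with residue $3/\pi$. Both are holomorphic at $s=\frac12$, because the modular surface has neither an eigenvalue nor a resonance at $\frac14$ [4,17]. Therefore $\Psi_s$ is meromorphic for $\mathrm{Re}\,s>-\frac12$, it is holomorphic at $s=0$, and $\Psi_0$ is independent of $\xi$. Since $\psi\ge0$, the Wiener–Ikehara theorem also gives

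$$
\sum_{\mathrm{Im}\,\gamma\tau\ge t}\psi(\gamma\tau)\sim\frac{24}{(2\pi t)^{1/2}}\qquad(t\to0). \tag{3.8}
$$

We can now take $\epsilon\to0$ at fixed $V$. Let $\nu$ be the largest number of cusps of a manifold of volume at most $V$. For small $\epsilon$, the systole condition in (3.6) says that all $\ell_j\ge\epsilon$, and each term is $O(\prod x_j^{1/2})$.

Fix a small $\eta>0$. By (3.7), the families with fewer than $\nu$ cusps, and the terms with some $x_j>\eta$, contribute $O_\eta(\epsilon^{-(\nu-1)/2})$. In the other terms $\ell_j=2\pi x_j(1+O(\eta))$, and

$$
D_{Y_\gamma}e^{-\kappa\mathrm{Vol}(Y_\gamma)}=D_Ye^{-\kappa\mathrm{Vol}(Y)}\prod_j\psi(\gamma_j\tau_j(0))+O\Big(\eta\prod_jx_j^{1/2}\Big).
$$

Apply (3.8) to each cusp, and then let $\eta\to0$. We find that *as $\epsilon\to0$,*

$$
Z_-(V,\epsilon)\sim\left(\frac{24}{\epsilon^{1/2}}\right)^{\nu}\sum_Y\frac{D_Y}{|\mathrm{Isom}\,Y|}\,e^{-\kappa\mathrm{Vol}(Y)}, \tag{3.9}
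$$

*where $Y$ runs over the finitely many manifolds with $\nu$ cusps and volume at most $V$.* This settles the comparison between different cusped manifolds raised in [1]: those with the most cusps dominate, whatever their action.

There is also a divergence that has nothing to do with cusps, which appears when $V\to\infty$ at fixed $\epsilon$. Superexponential growth in the number of topologies was used in four dimensions in [18], and our count of covers follows [19]. To turn a count into a statement about (1.1), we must show that the determinants cannot compensate for it.

Neither irreducible summand of $\mathfrak g\otimes\mathbb C$ is invariant under the Cartan involution. The Laplacians in (1.2) therefore have a spectral gap $\lambda_0>0$ that is independent of $M$ [20]. For $t\le1$, their heat kernels on $\mathbb H^3$ are bounded by $Ct^{-3/2}e^{-r^2/5t}$ at distance $r$ [20].

Split the heat kernel integral for $\log\det\Delta_k$ at $t=1$, and use the sum over images for $t\le1$. The identity contributes a constant times $\mathrm{Vol}(M)$. The other images lie at distance at least $\epsilon$, and there are $O_\epsilon(e^{2r})$ of them within distance $r$, so they contribute $O_\epsilon(\mathrm{Vol}(M))$. For $t\ge1$, we have

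$$
\mathrm{Tr}\,e^{-t\Delta_k}\le e^{-\lambda_0(t-1)}\,\mathrm{Tr}\,e^{-\Delta_k}=O_\epsilon\big(e^{-\lambda_0t}\,\mathrm{Vol}(M)\big).
$$

Thus

$$
|\log D_M|\le C_\epsilon\,\mathrm{Vol}(M)\qquad\text{whenever }\mathrm{sys}(M)\ge\epsilon. \tag{3.10}
$$

Choose a closed hyperbolic manifold $M_0$ whose fundamental group surjects onto the free group $F_2$ [21]. By residual finiteness, we may pass to a cover and assume $\mathrm{sys}(M_0)\ge\epsilon$. The group $F_2$ has at least $n!$ subgroups of index $n$: let one generator act as a fixed $n$-cycle and the other as any permutation, and take the stabilizer of a fixed point of the set. The same bound therefore holds for $\pi_1M_0$.

For an $n$-fold cover $M$, let $K_M$ be the number of local isometries $M\to M_0$. Take a fine net of $O(n)$ points in $M$ and a fixed partition of $M_0$ into small cells. If two local isometries send each net point to the same cell, they lift to isometries of $\mathbb H^3$ a bounded distance apart, and so they coincide. Hence $K_M\le C^n$.

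Subgroups of index $n$ correspond to pointed coverings, and exactly $nK_M/|\mathrm{Isom}\,M|$ of these have total space $M$. The $n$-fold covers therefore satisfy

$$
\sum_M|\mathrm{Isom}\,M|^{-1}\ge(n-1)!\,C^{-n},
$$

and they all have volume $n\,\mathrm{Vol}(M_0)$ and systole at least $\epsilon$.

Conversely, each manifold counted by $Z_-(V,\epsilon)$ is homotopy equivalent to the nerve of a covering by small balls, a complex of bounded degree with $O_\epsilon(V)$ vertices. There are $V^{O_\epsilon(V)}$ such complexes, and Mostow rigidity gives the same bound for the manifolds [19]. Combining these counts with (3.10), we see that *for every $\epsilon>0$ there are constants $C_1,C_2>0$ such that, for every $\kappa$ and all sufficiently large $V$,*

$$
V^{C_1V}\le Z_-(V,\epsilon)\le V^{C_2V}. \tag{3.11}
$$

## 4. The Renormalized Sum

The proposal of [4,5,7] is to keep the manifolds with short geodesics and renormalize their sum. Equation (3.11) does not decide whether this succeeds. Renormalized contributions can be negative, and might cancel the factorial growth. We first construct the renormalized sum, and then show that cancellations cannot make it converge.

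Fix $V$, and choose $\xi$ as above with $\xi(\ell)=1$ for $\ell\ge\ell_0(V)$. For a smooth function $f$ on $\mathbb R$, define

$$
Z_V[f;s]=\sum_{\mathrm{Vol}(M)\le V}\frac{D_M}{|\mathrm{Isom}\,M|}\,f(\mathrm{Vol}(M))\prod_c\xi(\ell_c)^s. \tag{4.1}
$$

The product runs over the unoriented primitive closed geodesics of $M$. This regulator depends only on the geometry of $M$, and it generalizes that of [4]. The partition function corresponds to $f(v)=e^{-\kappa v}$. By (3.5) and (3.6), the sum converges absolutely for $\mathrm{Re}\,s>\frac12$.

We continue it by a subtraction modeled on the treatment of subdivergences in Feynman integrals. For $J\subset\{1,\dots,\nu\}$, let $x^J$ be obtained from $x$ by setting the coordinates outside $J$ to zero. For a smooth function $F$, define

$$
\nabla_IF=\sum_{J\subset I}(-1)^{|I|-|J|}F(x^J).
$$

Möbius inversion and the fundamental theorem of calculus give

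$$
F(x)=\sum_I\nabla_IF,\qquad |\nabla_IF|\le\Big(\prod_{j\in I}x_j\Big)\,\sup\Big|\Big(\prod_{j\in I}\partial_{x_j}\Big)F\Big|. \tag{4.2}
$$

Apply this to the summand $R\,f(\mathrm{Vol})\prod_j\psi_s(\gamma_j\tau_j(w))$ of one family in (3.6). In doing so, we vary $x$ only inside the regular functions $R$, $\mathrm{Vol}$ and $w$. The phases $\omega$ and the explicit matrices $\gamma_j$ are held fixed.

In the term labeled by $I$, we have $x_j=0$ for $j\notin I$. By regularity, the slope $\gamma_j$ then enters only through its explicit matrix, and the sum over it is a one-cusp series $\Psi_s^{(j)}$. Apart from its symmetry factor, the family contributes

$$
\sum_I\ \sum_{(\gamma_j)_{j\in I}}\nabla_I\Big[R\,f(\mathrm{Vol})\prod_{j\in I}\psi_s(\gamma_j\tau_j(w))\prod_{j\notin I}\Psi^{(j)}_s(\tau_j(w))\Big]. \tag{4.3}
$$

By (4.2) and the derivative bounds on $\psi_s$, each summand is

$$
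O\Big(\|f\|_{C^{|I|}}\prod_{j\in I}x_j^{3/2+\mathrm{Re}\,s}\Big),
$$

where the norm is taken on $[0,V]$. This bound is locally uniform in $s$ away from the poles of the $\Psi^{(j)}_s$. It also holds near a pole $s_0$ after multiplication by a fixed power of $s-s_0$. The remaining sums therefore converge for $\mathrm{Re}\,s>-\frac12$.

We have shown that *for every $V$, the sum (4.1) continues meromorphically to $\mathrm{Re}\,s>-\frac12$ and is holomorphic at $s=0$, where its value is independent of $\xi$.* In particular, the coupling between cusps produces no pole at $s=0$.

For $f$ of compact support, $Z_V[f;0]$ is independent of $V$ once $V$ lies above the support. By the estimate just given, it defines a distribution

$$
\langle\rho,f\rangle=Z_V[f;0].
$$

This is the renormalized density of volumes. Away from the volumes of cusped manifolds it is a locally finite sum of delta functions, with weights $D_M/|\mathrm{Isom}\,M|$. The full partition function ought to be its Laplace transform.

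To test this, let $v_*$ be the volume of some cusped manifold, and let $\nu$ now be the largest number of cusps among manifolds of volume exactly $v_*$. We probe $\rho$ near $v_*$ by evaluating (4.3) at $s=0$ with

$$
V=v_*,\qquad f_k(v)=e^{-k(v_*-v)},\qquad k\to+\infty .
$$

Families with $\mathrm{Vol}(Y)<v_*$ give exponentially small contributions.

In the other families, (3.4) shows that $f_k(\mathrm{Vol})\le1$, and each $x$ derivative costs a factor $O(k)$. Use the derivative bound in (4.2) only in those directions with $kx_j<1$, and the triangle inequality in the rest. The summand of (4.3) is then

$$
O\Big(\prod_{j\in I}x_j^{1/2}\min(1,kx_j)\Big).
$$

By (3.7), the term labeled by $I$ is $O(k^{|I|/2})$. Only families with $\nu$ cusps, and only $I=\{1,\dots,\nu\}$, can contribute at order $k^{\nu/2}$.

The same bound shows that the slopes with some $kx_j\notin[\eta,1/\eta]$ contribute $O(\eta^{1/2}k^{\nu/2})$. There are $O_\eta(k^\nu)$ other choices of slopes. For each of them, (3.4) and (3.5) show that the summand is

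$$
D_Y\prod_j\psi(\gamma_j\tau_j(0))\big(e^{-\pi^2kx_j}-1\big)+O_\eta\big(k^{-\nu/2-1}\big).
$$

This product obeys the same tail bound as the original summand. Letting $k\to\infty$ and then $\eta\to0$, we may therefore sum it over all slopes. By (3.8) and partial summation, each cusp gives asymptotically

$$
\frac{12}{(2\pi)^{1/2}}\int_0^\infty x^{-3/2}\big(e^{-\pi^2kx}-1\big)\,dx=-12\pi(2k)^{1/2}.
$$

Hence

$$
Z_{v_*}[f_k;0]\sim\big(-12\pi(2k)^{1/2}\big)^{\nu}\sum_Y\frac{D_Y}{|\mathrm{Isom}\,Y|}, \tag{4.4}
$$

where $Y$ runs over the manifolds with volume $v_*$ and $\nu$ cusps. Every term in this last sum is positive. The leading singularity therefore cannot cancel, whatever coincidences occur among hyperbolic volumes.

Since the volumes are well ordered, none lies in $(v_*,v_*+1/k]$ when $k$ is large. Cut $f_k$ off smoothly on this interval and on $[-1,0]$. We obtain a test function supported in $[-1,v_*+1]$, with $C^r$ norm $O(k^r)$, on which $\rho$ takes the value (4.4). The order of $\rho$ on this interval is thus at least $\nu/2$.

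Hyperbolic manifolds can have arbitrarily many cusps [13], and tempered distributions have finite order. It follows that *$\rho$ has infinite order, and $e^{-\kappa v}\rho$ is not tempered for any $\kappa$.* The Laplace transform of $\rho$ does not exist even in the sense of distributions.

This can be restated in terms of partial sums. Let $\mathcal C$ be the space of smooth cutoff profiles $\theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. It is a complete metric space in the $C^\infty$ topology. For fixed $\kappa$, consider

$$
Z^{\rm ren}_n(\theta)=\big\langle\rho,\ e^{-\kappa v}\,\theta(v-n/2)\big\rangle,\qquad n=0,1,2,\dots \tag{4.5}
$$

Each $Z^{\rm ren}_n$ is a continuous affine function of $\theta$. Suppose the sequence were bounded for all $\theta$ in a nonmeager subset of $\mathcal C$. One of the closed sets $\{\theta:\sup_n|Z^{\rm ren}_n(\theta)|\le C\}$, with $C$ an integer, would then have an interior point. The linear parts of all the $Z^{\rm ren}_n$ would be bounded by a single $C^r$ norm. Since the intervals $(n/2,n/2+1)$ cover the positive axis, $\rho$ would have order at most $r$, which is impossible.

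We conclude that *for every value of Newton's constant, the renormalized partial sums (4.5) are unbounded for all cutoff profiles outside a meager set.*

## 5. Conclusions

Including all saddle points changes the picture suggested by the special families. For $\Lambda>0$, the lens spaces on which earlier loop calculations concentrated form a vanishing fraction of the one-loop sum. The main contributions come from Seifert manifolds with three exceptional fibers, each of which has a weight that grows as its fibers shrink. These manifolds have only one Killing vector, so their prefactors are also of order $g^{1/2}$, compared with order $g$ for a generic lens space.

For $\Lambda<0$, the accumulation of volumes causes a divergence of order $\epsilon^{-1/2}$ for each cusp, and analytic continuation removes it consistently below any volume bound. This establishes at one loop what the locality argument of [5,7] suggests. It does not produce a convergent partition function. If short geodesics are excluded, the sum grows factorially. If they are kept and renormalized, the singularities of the density of volumes become arbitrarily strong.

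These results have three limitations. First, they concern the one-loop weights (1.1). The loop expansion need not be uniform over topologies, and the small denominator in (2.6) suggests that it is not when the volume is small in Planck units. We make no claim about the exponent in (2.8) after higher loops are resummed.

Second, we have included only connected, orientable manifolds that solve the field equations. Topologies with no classical solution could alter either sum.

Third, the divergence of (4.5) has been proved for the Maloney–Witten subtraction and for generic cutoff profiles. We have not excluded a specially chosen profile, different finite counterterms, or a resummation of Borel type. Any of these would be an additional ingredient in the definition of the theory.
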